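# Supersymmetry of the Robinson-Trautman solution and its twisting generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric solutions of four-dimensional minimal $\mathcal N=2$ gauged supergravity that admit a diverging shear-free null geodesic congruence aligned with the Maxwell field, allowing arbitrary twist. The radial dependence is obtained in closed form. The remaining conditions are equivalent to a determined system on a surface, whose general analytic solution contains six free functions of one variable. Without twist, the system yields two families of Robinson-Trautman spacetimes that are missing from the classification in arXiv:2408.04848. One is of Petrov type III and contains an arbitrary holomorphic function, and the other is of type II. For black holes we also remove the alignment assumption. If a diverging shear-free null geodesic congruence crosses a compact supersymmetric horizon, the solution near the horizon is the Kerr-Newman-AdS black hole or the hyperbolic magnetic black hole.

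## 1 Introduction

Exact solutions of gauged supergravity supply most of the concrete tests of holography and of black hole state counting in anti-de Sitter (AdS) space. Supersymmetric solutions are the most accessible ones, because a Killing spinor replaces much of Einstein's equations by first-order conditions. These conditions can be organized by means of spinor bilinears [1].

In four dimensions, Tod solved the ungauged $\mathcal N=2$ theory with two-component spinors [2]. Caldarelli and Klemm reduced the timelike class of the gauged theory to nonlinear equations in three variables [3], and several families of solutions were found in [4]. The general solution of these equations is unknown, so one studies geometrically distinguished classes. Supersymmetry is understood for the Reissner-Nordström-AdS [5], Kerr-Newman-AdS [6, 7] and Plebański-Demiański [8] families.

All of these admit a shear-free congruence of null geodesics. If such a congruence is expanding and twist-free, the spacetime belongs to the Robinson-Trautman class [9]. Nozawa [10] analyzed the supersymmetry of this class for a Maxwell field aligned with the congruence. He obtained five families, presented the list as exhaustive, and left the non-aligned case open. For $\Lambda\neq0$, Van den Bergh showed that alignment is automatic if the congruence is a repeated principal null direction of the Weyl tensor [11]. For $\Lambda=0$ it is not automatic [12], and a supersymmetric example was studied recently in [13].

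We go beyond [10] in three respects. First, we allow twist and find necessary and sufficient conditions for supersymmetry. Second, we show that the twist-free list of [10] is incomplete, and we complete it. Third, for solutions with a compact horizon we prove alignment, and deduce a uniqueness theorem that assumes neither axisymmetry nor analyticity. This last part uses the classification of extremal horizons [14–16]. Its closest precursor is the study of linearized axisymmetric deformations of such horizons in [17].

Our method follows Tod [2] in using the Newman-Penrose formalism. The radial integration is the usual one for algebraically special fields [18]. What makes the problem tractable is a tetrad adapted both to the congruence and to the Killing vector built from the Killing spinor.

Section 2 fixes our conventions. Section 3 derives the conditions for supersymmetry, and section 4 contains the classification. We conclude in section 5. Appendix A treats the ungauged theory.

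## 2 Einstein-Maxwell fields with a shear-free congruence

The bosonic Lagrangian is $R-2\Lambda-F_{\mu\nu}F^{\mu\nu}$, with $F=dA$, $\Lambda=-3g^2$ and $g>0$. A solution is supersymmetric if a nonzero Dirac spinor obeys

$$\Big(\nabla_\mu+\tfrac i4F_{\nu\rho}\gamma^{\nu\rho}\gamma_\mu+\tfrac12g\gamma_\mu-igA_\mu\Big)\epsilon=0 .$$

Line elements have signature $(-+++)$, as in [10]. Spinors, inner products and Newman-Penrose quantities refer to $-ds^2$, with the conventions of [19]. We set

$$k=\frac g{\sqrt2},\qquad \mathcal A=gA,\qquad F=\sqrt2\,{\rm Im}\,\mathcal F,\qquad \mathcal F_{ab}=\phi_{AB}\epsilon_{A'B'} .$$

The field equations become

$$d\mathcal F=0,\qquad d\mathcal A=2k\,{\rm Im}\,\mathcal F,\qquad \Phi_{ABA'B'}=\phi_{AB}\bar\phi_{A'B'},\qquad \Lambda_{\rm NP}=-k^2 .\tag{2.1}$$

Let $\xi_A$ and $\bar\chi_{A'}$ be the chiral halves of $\epsilon$, with a suitable constant relative phase. The Killing spinor equation is then

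$$(\nabla_{AA'}-i\mathcal A_{AA'})\xi_B=(\phi_{AB}+k\epsilon_{AB})\bar\chi_{A'} ,\tag{2.2}$$

together with its *partner*, obtained by $\xi\leftrightarrow\chi$, $\phi\to-\phi$, $\mathcal A\to-\mathcal A$.

Define the bilinears $f=\xi_A\chi^A$, $V=\xi\bar\xi+\chi\bar\chi$ and $W=\xi\bar\xi-\chi\bar\chi$. They obey $V^2=2|f|^2$ and $V\cdot W=0$. Equation (2.2) and its partner imply

$$\nabla_aV_b=\big(2k\,\xi_{(A}\chi_{B)}-\bar f\phi_{AB}\big)\epsilon_{A'B'}+{\rm c.c.},\qquad dW=0,\qquad df=\iota_V\mathcal F+kW .\tag{2.3}$$

Thus $V$ is a Killing vector preserving $f$ and $W$. It also preserves $\mathcal F$ when $d\mathcal F=0$.

If the first two equations of (2.1) hold, commuting two derivatives in (2.2) gives

$$\Psi_{ABCD}\xi^D=\bar\chi^{A'}\nabla_{AA'}\phi_{BC}+3k\,\phi_{(AB}\xi_{C)},\tag{2.4}$$

$$(\Phi_{ABA'B'}-\phi_{AB}\bar\phi_{A'B'})\xi^B=0,\qquad(\Lambda_{\rm NP}+k^2)\xi_A=0,\tag{2.5}$$

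and their partners.

Let $l=o\bar o$ generate a shear-free null geodesic congruence. Complete it to a tetrad $(l,m,\bar m,n)=(D,\delta,\bar\delta,\Delta)$ with $\kappa=\sigma=\varepsilon=0$. We call the congruence *diverging* if $\rho\neq0$, *twist-free* if $\rho=\bar\rho$, and *aligned* if $\phi_0=0$. The Newman-Penrose equations give $\Psi_0=0$ and

$$\begin{aligned}D\rho&=\rho^2+|\phi_0|^2,\qquad D\tau=(\tau+\bar\pi)\rho+\Psi_1+\phi_0\bar\phi_1,\\ \delta\rho&=(\bar\alpha+\beta)\rho+(\rho-\bar\rho)\tau-\Psi_1+\phi_0\bar\phi_1 .\end{aligned}\tag{2.6}$$

One Bianchi identity, simplified by Maxwell's equations, reads

$$D\Psi_1-4\rho\Psi_1=\bar\phi_1D\phi_0-\bar\phi_0(\delta-2\beta)\phi_0 .\tag{2.7}$$

For $\phi_0=0$, the radial Maxwell equations are

$$D\phi_1=2\rho\phi_1,\qquad D\phi_2=\bar\delta\phi_1+2\pi\phi_1+\rho\phi_2 .\tag{2.8}$$

All fields are smooth. Outside section 4.5 our statements are local. They hold on the open dense set where each quantity used in a case distinction is either nonzero or locally identically zero.

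## 3 Integrability conditions for supersymmetry

### 3.1 General Maxwell field

Suppose that $V\cdot l\neq0$ and that the flow of $V$ preserves the direction of $l$. We verify both properties in each application below.

Choose a $V$-invariant tetrad with $V\cdot l=1$ and $V\cdot m=0$. This is compatible with $\varepsilon=0$, since $V$ is Killing. Then $V=n+|f|^2l$, and

$$\xi_0=a,\quad\chi_0=b,\quad\xi_1=-f\bar b,\quad\chi_1=f\bar a,\qquad|a|^2+|b|^2=1 .\tag{3.1}$$

We put $x=|a|^2-|b|^2$ and $y=2ab$, so that $x^2+|y|^2=1$.

By the Killing equation and $[V,l]=0$, each of $\tau$, $\bar\alpha+\beta$ and $-\bar\pi$ equals $l^am^b\nabla_aV_b$. Hence (2.3) gives

$$\tau=\bar\alpha+\beta=-\bar\pi=ky-\bar f\phi_0,\tag{3.2}$$

$$Df=kx-\phi_1,\qquad\delta f=\bar f(f\phi_0-ky),\qquad\bar\delta f=-\phi_2-kf\bar y,\qquad Vf=0 .\tag{3.3}$$

For $Y=\nabla_{AA'}=(D,\delta,\bar\delta,\Delta)$, write $\Gamma=(\varepsilon,\beta,\alpha,\gamma)$, $T=(\kappa,\sigma,\rho,\tau)$ and $\Pi=(\pi,\mu,\lambda,\nu)$. The components of (2.2) are

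$$\begin{aligned}(Y-i\mathcal A_Y-\Gamma)\xi_0+T\xi_1&=(\phi_{A0}+k\epsilon_{A0})\bar\chi_{A'},\\(Y-i\mathcal A_Y+\Gamma)\xi_1-\Pi\xi_0&=(\phi_{A1}+k\epsilon_{A1})\bar\chi_{A'} .\end{aligned}\tag{3.4}$$

The first line and its partner yield

$$Dx=\phi_0\bar y+\bar\phi_0y,\qquad\bar\delta x=\bar y(\rho f+\phi_1+kx).\tag{3.5}$$

Contracting (2.4) and its partner with $o^Ao^Bo^C$, we get

$$\begin{aligned}-a\Psi_1&=a\bar fD\phi_0-\bar b(\delta-2\beta)\phi_0+3ka\phi_0,\\-b\Psi_1&=b\bar fD\phi_0+\bar a(\delta-2\beta)\phi_0-3kb\phi_0 .\end{aligned}$$

These are equivalent to

$$\Psi_1=-\bar fD\phi_0-3kx\phi_0,\qquad(\delta-2\beta)\phi_0=3ky\phi_0 .\tag{3.6}$$

Insert (3.6) into (2.7), and use (3.3) and (3.5). The terms containing $\bar\phi_1$ and $|\phi_0|^2$ cancel, leaving an ordinary differential equation along each ray:

$$\bar f\,(D^2\phi_0-4\rho D\phi_0)+4kx\,(D\phi_0-3\rho\phi_0)+3k\bar y\,\phi_0^2=0 .\tag{3.7}$$

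### 3.2 Aligned Maxwell field

From here to the end of section 4.4 we assume $\phi_0=0$ and $\rho\neq0$.

We first check the hypotheses of section 3.1. If $\xi_0=\chi_0=0$ on an open set, the $\bar\delta$ component of (3.4) and its partner give $\rho\xi_1=\rho\chi_1=0$, and the spinor vanishes. So $V\cdot l\neq0$, and we may suppose $\xi_0\neq0$, the case $\chi_0\ne0$ being analogous. If $F=0$, then (2.4) gives $\Psi_{ABCD}\propto\xi_A\xi_B\xi_C\xi_D$. Since $\Psi_0=0$, the Weyl tensor vanishes and the spacetime is AdS.

We may therefore take $F\neq0$. Then $l$ is one of at most two principal directions of the invariant field $F$, so $V$ preserves it. Equation (3.6) gives $\Psi_1=0$.

The function $f$ cannot vanish on an open set. If it did, (3.3) would give $\phi_2=0$ and $\phi_1=kx$, and then $Dx=0$ and (2.8) would give $F=0$.

Now $Dy=0$ by (3.4), and $Vy=0$ because $\bar fy=-W\cdot m$. A rotation of $m$ and a gauge transformation thus make $a$ and $b$ real and nonnegative. Write $x=\sin\psi$ and $y=\cos\psi$.

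Combine each line of (3.4) with its partner, using the weights $(a,b)$ and $(b,-a)$. The sixteen components are then equivalent to (3.3) together with

$$\begin{aligned}\Gamma+ix\mathcal A_Y&=\big(0,\ 0,\ ky,\ \bar f(kx-\phi_1)\big),\\ \tfrac12Y\psi-iy\mathcal A_Y&=\big(0,\ 0,\ \rho f+\phi_1+kx,\ ky(f-\bar f)\big),\\ \Pi-f\big(\tfrac12Y\psi+iy\mathcal A_Y\big)&=-\big(ky,\ \bar f(\phi_1+kx),\ 0,\ \bar f\phi_2\big),\end{aligned}\tag{3.8}$$

where we used $\tau=ky$. Since $\psi$ and $\mathcal A$ are real, we obtain

$$D\psi=V\psi=0,\qquad\mathcal A_D=0,\qquad\bar\delta\psi=-2iy\mathcal A_{\bar\delta}=\rho f+\phi_1+kx .\tag{3.9}$$

All spin coefficients are now known. In particular, $\lambda=0$ and $\mu=|f|^2\rho+f\delta\psi-\bar f\bar\delta\psi$. With the help of (3.3), the four Newman-Penrose commutators become

$$\begin{aligned}&[V,D]=0,\qquad[\delta,V]=2ix(\mathcal A_\Delta+2k\,{\rm Im}f)\,\delta,\qquad[\delta,D]=2kyD-\bar\rho\delta,\\&[\bar\delta,\delta]=(\bar\rho-\rho)V+2(\bar f\bar\delta\psi-f\delta\psi)D+\big\{(ky-2ix\mathcal A_{\bar\delta})\delta-{\rm c.c.}\big\}.\end{aligned}\tag{3.10}$$

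The condition $[\delta,V]=0$ and the second line of (3.8) give $\mathcal A_\Delta=-2k\,{\rm Im}f$. Denoting the one-form $l_a$ by $\ell$, we have

$$\mathcal A=-2k({\rm Im}f)\,\ell+\mathcal A_S,\qquad\mathcal A_S(l)=\mathcal A_S(V)=0 .\tag{3.11}$$

### 3.3 Radial integration

Let $S$ be the local two-dimensional space of orbits of $l$ and $V$. The $D$ equations in (2.6), (2.8) and (3.3) integrate to

$$\rho=-\frac1R,\qquad\phi_1=\frac Q{R^2},\qquad f=kxR+B+\frac QR,\qquad R=r+i\Sigma .\tag{3.12}$$

Here $Dr=1$ and $Vr=0$. The functions $\Sigma$ (real), $Q$ and $B$ (complex) live on $S$.

By (3.10), the field $E=\bar R\delta$ projects to $S$. Equation (3.9) and the $\delta\rho$ equation in (2.6) read

$$\bar E\psi=-B,\qquad ER=kyR(R-2\bar R)=-ky(\bar R^2+4\Sigma^2).\tag{3.13}$$

The $\delta f$ equation is $Ef=-ky\bar R\bar f$. Using $\bar R^2+4\Sigma^2=R^2-4i\Sigma R$ and comparing powers of $R$, we find that it is equivalent to

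$$EQ=4iky\Sigma Q,\qquad EB=ky\big(2i\Sigma\bar B+4kx\Sigma^2-Q-\bar Q\big).\tag{3.14}$$

The last commutator in (3.10) takes the form

$$[\bar E,E]=-2i\Sigma V+2(Rf\bar B-\bar R\bar fB)D-\big\{2i\big(ky\Sigma+x\mathcal A(\bar E)\big)E-{\rm c.c.}\big\}.\tag{3.15}$$

It remains to impose $d\mathcal A=2k\,{\rm Im}\,\mathcal F$, that is, $d\mathcal A_S=2k\,{\rm Im}(\mathcal F+d(f\ell))$. The right-hand side annihilates $V$ by (2.3), and it annihilates $l$ because $\phi_0=0$. Moreover,

$$(\mathcal F+d(f\ell))(\bar m,m)=\phi_1+f(\rho-\bar\rho).$$

In both cases below, $\mathcal A_S$ turns out to be a one-form on $S$. The condition then reduces to the single equation

$$d\mathcal A_S(\bar E,E)=-ik\big(Q+\bar Q-4kx\Sigma^2-4\Sigma\,{\rm Im}B\big).\tag{3.16}$$

## 4 Classification

We distinguish Case (A), where $y\neq0$, from Case (B), where $y=0$. After showing that the conditions found in each case are sufficient, we specialize to twist-free solutions and then turn to black holes.

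### 4.1 Case (A): $y\neq0$

Write $x=\tanh\theta$ and $y={\rm sech}\,\theta$, so that $d\psi=y\,d\theta$. Let $\hat e=yE$, and let $e$ be its projection to $S$. Define the one-form $\vartheta$ on $S$ by $\vartheta(\bar e)=1$ and $\vartheta(e)=0$. Equations (3.9) and (3.13) give

$$B=-\bar e\theta,\qquad\mathcal A_S={\rm Im}(B\vartheta),\qquad U\equiv\hat er=-ky^2(\bar R^2+4\Sigma^2)-ie\Sigma .\tag{4.1}$$

Since $2ix\mathcal A(\bar E)=\bar E\ln y$, the commutator (3.15) becomes

$$[\bar{\hat e},\hat e]=-2iy^2\Sigma\big[k(\hat e+\bar{\hat e})+V\big]+2y^2(Rf\bar B-\bar R\bar fB)D .\tag{4.2}$$

Its components along $S$ and $V$ say that $d\vartheta=k\,d\ell=2iky^2\Sigma\,\vartheta\wedge\bar\vartheta$. This two-form is real, so ${\rm Im}\,\vartheta$ is closed. Hence there are coordinates $(t,r,s,v)$, with $V=\partial_t$, and a function $L(s,v)>0$ such that

$$\vartheta=L\,ds+i\,dv,\qquad e=\tfrac12(L^{-1}\partial_s+i\partial_v),\qquad\ell=dt+k^{-1}(L-1)\,ds .$$

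Applying (4.2) to $r$ gives

$${\rm Im}\big[\bar{\hat e}U+2iky^2\Sigma U-2y^2Rf\bar B\big]=0 .$$

From (3.13) and $\bar e(y^2)=2xy^2B$ we compute

$$\bar{\hat e}U=-2kxy^2B(\bar R^2+4\Sigma^2)+2k^2y^4\bar R(R^2+4\Sigma^2)-8ky^2\Sigma\,\bar e\Sigma-i\bar ee\Sigma .$$

The dependence on $r$ cancels in the imaginary part, and what remains is (4.3d) below. With $\Box=(L^{-1}\partial_s)^2+\partial_v^2$, the full set of conditions is

$$L_v=-4ky^2\Sigma L,\tag{4.3a}$$

$$Q_v=iL^{-1}Q_s+8ky^2\Sigma Q,\tag{4.3b}$$

$$\Box\theta+4ky^2\Sigma\theta_v+16k^2xy^2\Sigma^2=4ky^2(Q+\bar Q),\tag{4.3c}$$

$$\Box\Sigma-20ky^2\Sigma\Sigma_v+48k^2y^4\Sigma^3+16kxy^2\Sigma^2\theta_v+8y^2\big[\Sigma|B|^2+{\rm Im}(Q\bar B)\big]=0 .\tag{4.3d}$$

Equation (4.3a) is the formula for $d\vartheta$, and (4.3b) is the first equation of (3.14). Equation (4.3c) is the real part of the second, whose imaginary part follows from (4.3a).

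The condition (3.16) adds nothing. Indeed, $d\mathcal A_S(\bar e,e)=i\,{\rm Re}(eB)+2iky^2\Sigma\,{\rm Im}B$, so it reproduces (4.3c).

Dualizing the tetrad, we arrive at

$$\begin{aligned}ds^2&=-2\ell\,\big(dr-U\bar\vartheta-\bar U\vartheta+|f|^2\ell\big)+2y^2(r^2+\Sigma^2)\,\vartheta\bar\vartheta,\\gA&=-2k({\rm Im}f)\,\ell+{\rm Im}(B\vartheta).\end{aligned}\tag{4.4}$$

### 4.2 Case (B): $y=0$

Here $x=\pm1$ and $B=0$, while (3.13) and (3.14) reduce to $ER=EQ=0$. The phase of $m$ is still free. We choose it, together with a complex coordinate $\zeta$, so that $E$ projects to $P\partial_{\bar\zeta}$ with $P>0$. Then $Q=Q(\zeta)$ and $Er=-iP\Sigma_{\bar\zeta}$.

The $S$, $r$ and $V$ components of (3.15) give, respectively,

$$\mathcal A_S=-x\,{\rm Im}\big[(\ln P)_\zeta\,d\zeta\big],\qquad\Sigma_{\zeta\bar\zeta}=0,\qquad d\ell=2i\Sigma P^{-2}d\zeta\wedge d\bar\zeta .\tag{4.5}$$

Equation (3.16) becomes

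$$P^2(\ln P)_{\zeta\bar\zeta}=kx(Q+\bar Q)-4k^2\Sigma^2 .\tag{4.6}$$

The gauge field is (3.11), and the metric is

$$ds^2=-2\ell\,\big(dr+2\,{\rm Im}(\Sigma_\zeta d\zeta)+|f|^2\ell\big)+2(r^2+\Sigma^2)P^{-2}d\zeta d\bar\zeta .\tag{4.7}$$

These are the diverging "harmonic solutions" found in section 2.5 of [4].

### 4.3 Existence of the Killing spinor

Conversely, take a solution of (4.3), or of (4.5) and (4.6), for which $f$ does not vanish identically on any open set. Set

$$D=\partial_r,\qquad\Delta=\partial_t-|f|^2\partial_r,\qquad\delta=E/\bar R .$$

Here $E$ is fixed by its projection to $S$, by the value of $Er$ given above, and by $\ell(E)=0$. Put $\phi_0=0$ and $\phi_1=Q/R^2$, and define $\phi_2$ by the third equation of (3.3).

The steps leading from (3.3) and (3.10) to the equations on $S$ are reversible, so (3.3) and (3.10) hold. The commutators of a tetrad determine its spin coefficients. These are therefore $\kappa=\sigma=0$, $\rho=-1/R$, $\tau=ky$ and the values in (3.8). It follows that the spinor (3.1), with

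$$a=\sqrt{(1+x)/2},\qquad b=\sqrt{(1-x)/2},$$

solves (2.2) and its partner.

We now check the field equations. Equation (2.3) and $\mathcal L_V\mathcal F=0$ give $\iota_Vd\mathcal F=0$. The only remaining component, $d\mathcal F(l,m,\bar m)$, is proportional to $D\phi_1-2\rho\phi_1=0$. Hence $d\mathcal F=0$, and (3.16) gives $d\mathcal A=2k\,{\rm Im}\,\mathcal F$. Thus (2.5) and its partner hold. Since $\xi$ and $\chi$ form a basis wherever $f\neq0$, Einstein's equations follow.

**Result 1.** *A solution other than AdS that admits an aligned, diverging, shear-free null geodesic congruence is supersymmetric if and only if it is locally (4.4) subject to (4.3), or (4.7) subject to (4.5) and (4.6).*

For $\Lambda\neq0$, a geodesic shear-free repeated principal direction of a nonzero Weyl tensor is necessarily aligned [11]. Result 1 therefore covers every supersymmetric algebraically special solution whose repeated direction is geodesic, shear-free and diverging.

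The system (4.3) is in Cauchy-Kovalevskaya form with respect to $v$. On $v=0$ we can set $L=1$ by reparametrizing $s$. Any analytic values of

$$\theta,\quad\theta_v,\quad\Sigma,\quad\Sigma_v,\quad{\rm Re}\,Q,\quad{\rm Im}\,Q$$

on that line then give a unique local analytic solution. These six functions cannot be gauged away. The congruence and the Killing spinor fix $(s,v)$ up to two constants, there are at most two aligned congruences, and the Killing spinors form a finite-dimensional space.

### 4.4 Robinson-Trautman solutions: $\Sigma=0$

With $\Sigma=0$, Case (B) consists of Cases (III-i-a) and (IV) of [10], together with the planar member of its Case (II).

In Case (A) we may set $L=1$. With $\zeta=s+iv$, the system (4.3) reduces to

$$Q=Q(\zeta),\qquad\theta_{\zeta\bar\zeta}=k(Q+\bar Q)\,{\rm sech}^2\theta,\qquad{\rm Im}(Q\theta_{\bar\zeta})=0 .\tag{4.8}$$

Put $u=t$ and $\zeta=z+ku$. Completing the square in (4.4) gives the Robinson-Trautman form

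$$\begin{aligned}ds^2&=-2\,du\,dr-\Big(2|f|^2+\frac{g^2r^2}{\cosh^2\theta}\Big)du^2+\frac{2r^2}{\cosh^2\theta}\,dz\,d\bar z,\\gA&=-2k({\rm Im}f)\,du-{\rm Im}(\theta_\zeta\,d\zeta),\qquad f=kr\tanh\theta-\theta_\zeta+\frac Qr .\end{aligned}\tag{4.9}$$

The functions used in section 2 of [10], marked by N where the notations clash, are

$$\begin{gathered}P=\cosh\theta,\qquad K=2|\theta_\zeta|^2+2k(Q+\bar Q)\tanh\theta,\qquad M=2Q\theta_{\bar\zeta},\\Q_{\rm N}=-i\sqrt2\,Q,\qquad\phi_{2,{\rm N}}=\frac i{\sqrt2}\,\theta_{\zeta\zeta}.\end{gathered}$$

As an independent check, (4.8) implies that they satisfy the Robinson-Trautman field equations written there.

#### Case (A-i): $Q=0$

The general solution of (4.8) is

$$\theta=\Theta(z+ku)+\overline{\Theta(z+ku)},\tag{4.10}$$

with $\Theta$ an arbitrary holomorphic function. For $\Theta''\neq0$, the Maxwell field is nonzero and null. The Petrov type is then III, since $\Psi_2=0$ and $\Psi_3\propto\Theta'\bar\Theta''$.

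Case (I) of [10] requires $P_*^{-1}\partial_z^2P_*$ to be independent of $u$, where $P_*=P/\sqrt K$. This requirement is invariant under the residual coordinate changes. It was carried over from the analysis of AdS, where it follows from $\Psi_4=0$, but supersymmetry does not imply it. For (4.10),

$$P_*^{-1}\partial_z^2P_*=-\tfrac12\{e^{2\Theta},\zeta\},$$

where the braces denote the Schwarzian derivative. This is independent of $u$ only if it is constant. So at most a finite-parameter subset of (4.10) appears in [10]. For example, $\Theta=\zeta^2$ does not.

#### Case (A-ii): $Q$ a nonzero constant

For any $Q\neq0$, define a holomorphic coordinate $\eta$ by $d\eta=Q\,d\zeta$. The last equation of (4.8) says that $\theta$ depends only on $X=\eta+\bar\eta$. The second becomes

$$\theta''\cosh^2\theta=k\,(Q^{-1}+\bar Q^{-1}).$$

The right-hand side is harmonic and depends only on $X$, so it is affine in $X$. Therefore

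$$Q^{-1}=c\eta+c_0,\qquad c\in\mathbb R,\quad c_0\in\mathbb C .\tag{4.11}$$

For $c=0$ we have the first integral $\theta'^2=2k(c_0+\bar c_0)\tanh\theta+{\rm const}$. If $Q$ is imaginary, then $K$ and $M$ are constant and $M^2=K|Q_{\rm N}|^2$. This is the electric solution of [5], Case (II) of [10].

Otherwise $M=2|Q|^2\theta'$ obeys $M_u=2k^2(Q+\bar Q)^2\,{\rm sech}^2\theta$. By the first integral, the right-hand side is quartic in $M$. This is the equation that defines the C-metric, Case (III-ii) of [10].

#### Case (A-iii): $Q$ nonconstant

For $c\neq0$ in (4.11), shifts of $\eta$ and $z$ give $c_0=0$ and $\zeta=c\eta^2/2$. The solution is (4.9) with

$$\eta=\sqrt{\frac{2(z+ku)}c},\qquad Q=\frac1{c\eta},\qquad\theta=\theta(\eta+\bar\eta),\qquad\theta''(X)=\frac{kcX}{\cosh^2\theta}.\tag{4.12}$$

Every solution of this ordinary differential equation gives a supersymmetric spacetime.

The family lies in Case (V) of [10], which was claimed there to be empty. In one branch of that argument the condition

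$$\partial_u\partial_z\ln\big[i(Q_{\rm N}^{-2}-\bar Q_{\rm N}^{-2})\big]=0$$

is integrated as $i(Q_{\rm N}^{-2}-\bar Q_{\rm N}^{-2})=h_0(u)|h_1(z)|^2$. The second factor can, however, be any real function of $z$ and $\bar z$. For (4.12) we have $Q_{\rm N}^{-2}=-c(z+ku)$, which satisfies the condition.

Nor is (4.12) one of the other solutions in different coordinates. The invariant $\phi_{AB}\phi^{AB}=-2Q^2/r^4$ is nonzero and has a nonconstant phase, which excludes (A-i) and (A-ii). Also, $\Psi_2=-M/r^3+2|Q|^2/r^4$ with $M\neq0$. The invariant ratio $\Psi_2/|\phi_1|^2$ is thus nonconstant, whereas it is constant for the twist-free solutions of Case (B).

The Petrov type is II. Type D would require $3\Psi_2\Psi_4=2\Psi_3^2$. With the Weyl scalars listed in [10], the $r^{-8}$ term of this relation is

$$3\bar Q\,\partial_{\bar z}(P^2\bar Q_{\bar z})=4P^2\bar Q_{\bar z}^2 .$$

Then $\ln\cosh\theta$ would be harmonic, hence affine in $X$. Equation (4.12) would give $\tanh^3\theta\propto1/X$, and these two statements are incompatible.

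**Result 2.** *Apart from AdS, the supersymmetric aligned Robinson-Trautman solutions are exactly the twist-free members of Case (B), the electric Reissner-Nordström-AdS solution and the C-metric of Case (A-ii), the type III family (4.10), and the type II family (4.12).*

### 4.5 Black holes without the alignment assumption

We now allow $\phi_0\neq0$. Suppose that a supersymmetric solution contains a null hypersurface $\mathcal H\cong\mathbb R\times S$ generated by $V$, with $S$ closed, connected and oriented. Let $l$ be any shear-free null geodesic congruence transverse to $\mathcal H$, so that $V\cdot l\neq0$.

Since $V^2=2|f|^2$ vanishes to second order, the horizon is extremal. Its intrinsic data are the metric on $S$, the function $\phi_1$, and the rotation one-form $\omega$, defined by $\nabla_YV=\omega(Y)V$ for tangent $Y$. By (2.3), $\omega(m)=-ky$.

We use the classification of extremal horizons completed in [16] (Theorem 1.2 and the static case recalled after it), which builds on [14, 15]. *On a closed oriented surface, either $\omega=0$ and the metric has constant curvature, or the data are those of a rotating extremal Kerr-Newman-AdS horizon.* We call these the static and the rotating case.

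In both cases $\Psi_2$, which is fixed by the data, is nonzero on a dense subset of $\mathcal H$. There $l$ is one of finitely many principal null directions, because $\Psi_0=0$. So $V$ preserves its direction on $\mathcal H$, and hence along the geodesics leaving $\mathcal H$. Section 3.1 applies.

**Alignment on the horizon.** In the static case $y=0$ and $x=\pm1$ on $\mathcal H$. One of $a,b$ vanishes there, and its $\bar\delta$ equation gives $\phi_1=-kx$. The Gauss curvature of $S$ is $\Lambda+2|\phi_1|^2=-2g^2$, so the genus is at least two. By (3.6), $\bar\phi_0m+\phi_0\bar m$ is a conformal Killing vector of $S$. Such a surface has none, so $\phi_0=0$ on $\mathcal H$.

In the rotating case $S$ is a sphere. Let $w=r_++ip$, where $r_+$ is the Boyer-Lindquist horizon radius and $p\in[-p_0,p_0]$ is the rotation parameter times the cosine of the polar angle. The area element is a constant multiple of $dp\wedge d\varphi$.

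On the horizon of the Kerr-Newman-AdS spacetime itself, the principal congruence $\partial_r$ has $\rho=-1/w$, $\phi_1\propto\rho^2$ and $V\cdot\partial_r\propto|w|^2$. Once normalized by $V\cdot l=1$, it has $\rho\propto\rho_1\equiv1/(w^2\bar w)$. Inserting this in (2.6), we see that the horizon data obey

$$ky=-\frac{\delta w}w,\qquad\phi_1=\frac{Q_0}{w^2},\qquad Q_0={\rm const}.\tag{4.13}$$

In particular, $y$ vanishes only at the poles, and $x=x(p)$. With $f=0$, equation (3.5) becomes $w\phi_1=-kxw-ik|w|^2x_p$. Its real part is

$$kr_+x=-\frac{r_+{\rm Re}\,Q_0+p\,{\rm Im}\,Q_0}{|w|^2}.\tag{4.14}$$

Since $|x|=1$ at both poles, $Q_0$ is nonzero and is either real or imaginary. A real $Q_0$ would give $|x|>1$ on the equator. So $Q_0$ is imaginary, and $x$ vanishes on the equator.

On the equator, (3.7) reduces to $\bar y\phi_0^2=0$ with $|y|=1$. By the second equation of (3.6), $\phi_0$ is locally a holomorphic function times a nowhere vanishing factor. It vanishes on a curve, so it vanishes on all of $\mathcal H$.

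**Alignment near the horizon.** The derivative $Df=kx-\phi_1$ has no zero on $\mathcal H$. In the static case it equals $2kx$. In the rotating case its real part vanishes only at $p=0$, where its imaginary part is nonzero.

Let $\hat r$ be the affine distance from $\mathcal H$. Absorbing one factor of $\phi_0$ into a coefficient, we can write (3.7) as

$$\hat rD^2\phi_0+C_1D\phi_0+C_2\phi_0=0,\qquad C_1|_{\mathcal H}=\frac{4kx}{kx-\bar\phi_1},$$

with $C_1$ and $C_2$ smooth. A leading Taylor term $\hat r^N$ with $N\geq1$ requires $C_1|_{\mathcal H}=1-N$. But $C_1|_{\mathcal H}=2$ in the static case, and it is non-real on a dense subset of $S$ in the rotating case. So $\phi_0$ vanishes to infinite order at $\mathcal H$ along a dense set of rays.

The quantity $\mathcal E=|\phi_0|^2+|\hat rD\phi_0|^2$ obeys $|\hat rD\mathcal E|\leq C\mathcal E$ for some constant $C$. It cannot decay faster than every power of $\hat r$ unless it is zero. By continuity, $\phi_0=0$ near $\mathcal H$, and then $\Psi_1=0$ by (3.6).

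**The divergence on the horizon.** Suppose that $\rho$ is not identically zero on $\mathcal H$. It satisfies

$$\delta\rho=\tau(2\rho-\bar\rho),\qquad\int_S{\rm Im}\,\rho=0 .\tag{4.15}$$

The second condition is Stokes' theorem for $d\ell$ on a cross-section.

By the similarity principle [20], a solution of the first equation is locally a holomorphic function times a continuous nowhere vanishing factor. Unless it vanishes identically, its zeros are isolated and have positive index. The indices of a complex function on a closed surface sum to zero, so there are no zeros. A solution is therefore fixed by its value at one point, and the real solution space has dimension at most two.

In the static case the solutions are constants, and the integral condition makes $\rho$ real. In the rotating case, substitution of (4.13) shows that $\rho_1$ and $\rho_2=(2r_+p+i|w|^2)\rho_1$ are solutions. Their imaginary parts are

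$${\rm Im}\,\rho_1=-\frac p{|w|^4},\qquad{\rm Im}\,\rho_2=r_+\,\partial_p\frac p{|w|^2}.$$

Only the first integrates to zero, so $\rho$ is a real multiple of $\rho_1$.

After a constant rescaling of the Killing vector, $\rho$ thus agrees on $\mathcal H$ with that of a known black hole having the same horizon data. In the rotating case this is extremal Kerr-Newman-AdS. In the static case it is the hyperbolic magnetic black hole of [7], which is Case (B) with $\Sigma=0$ and $Q=-kx$.

**Reconstruction of the spacetime.** On the two horizons the forms $\ell$ have the same exterior derivative. We can therefore identify the horizons locally so that $V$ and $\delta$ agree. Extend the identification along the rays by the affine parameter.

In both spacetimes $\tau=\bar\alpha+\beta=-\bar\pi$, a relation that uses only the Killing equation. Both are aligned and have $\Psi_1=0$, so

$$D\rho=\rho^2,\qquad D\tau=0,\qquad[\delta,D]=2\tau D-\bar\rho\delta .$$

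Hence $D$, $V$ and $\delta$ agree throughout a neighborhood. The metrics can then differ only by a Kerr-Schild term $h\,\ell\otimes\ell$. Since both horizons are extremal, $h=Dh=0$ on $\mathcal H$.

For geodesic $l$ with $R_{ab}l^al^b=0$, such a term changes the scalar curvature by $\pm\nabla_a\nabla_b(hl^al^b)$. The scalar curvatures are equal, so $D^2(h/|\rho|^2)=0$, and $h=0$. Finally, (2.8) determines $\phi_1$ and $\phi_2$ from their horizon values. These agree, with $\phi_2|_{\mathcal H}=0$.

**Result 3.** *Suppose that a supersymmetric solution has a horizon $\mathcal H$ as above, crossed transversally by a shear-free null geodesic congruence. Then the Maxwell field is aligned with the congruence near $\mathcal H$. If $\rho\not\equiv0$ on $\mathcal H$, the solution near $\mathcal H$ is locally the supersymmetric Kerr-Newman-AdS black hole or the hyperbolic magnetic black hole. Only the latter has a twist-free congruence of this kind.*

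The rotating black hole gives a check on the twisting system. In the variables of section 4.1 it reads

$$L=\frac1{|w|^2},\qquad\Sigma=p|w|^2,\qquad x=\frac{qp}{|w|^2},\qquad Q=-ikr_+q|w|^4,\qquad\frac{dp}{dv}=2k\big(|w|^4-q^2p^2\big),$$

with $q$ a real constant. These functions satisfy all four equations (4.3), and $f$ vanishes at $r=r_+|w|^2$.

## 5 Final remarks

We have classified the supersymmetric solutions of minimal gauged supergravity that admit an aligned, diverging, shear-free null geodesic congruence. Each preserves at least one quarter of the supersymmetry. They are collected in table 1.

| Case | Twist | Free data | Petrov type | Earlier work |
|---|---|---|---|---|
| (A), eq. (4.4) | nonzero | six real functions of one variable | algebraically special | type D members in [6–8] |
| (A-i), eq. (4.10) | zero | one holomorphic function | III | finite-parameter subset in [10] |
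| (A-ii) | zero | constants | D | [5, 8, 10] |
| (A-iii), eq. (4.12) | zero | constants | II | excluded in [10] |
| (B), eq. (4.7) | any | $Q$, $\Sigma$ and a solution of (4.6) | algebraically special | [4] |

*Table 1. Supersymmetric solutions with an aligned, diverging, shear-free null geodesic congruence.*

The twist-free solutions are so much more rigid than the twisting ones because of (4.3d). For $\Sigma\neq0$ this equation evolves the twist. For $\Sigma=0$ it becomes the constraint ${\rm Im}(Q\bar B)=0$. Although the twisting class is infinite-dimensional, Result 3 shows that it contains no new black hole with a smooth compact horizon crossed by the congruence.

Two problems remain. We have not solved (4.3) in closed form for general twist. We also have not decided whether non-aligned supersymmetric solutions exist for $g\neq0$ in the absence of a compact horizon. By [11] they must have $\Psi_1\neq0$, and (3.6) and (3.7) are the first conditions that they have to satisfy.

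## A Ungauged case $g=0$

For $k=0$, sections 3.2–4.3 remain valid if $\mathcal A$ is regarded as a flat connection that keeps $a$ and $b$ real. A constant $SU(2)$ rotation of $(\xi,\chi)$ is now a symmetry, and we can use it to make $y\neq0$. In Case (A) we may set $L=1$. The metric is (4.4), where now $d\ell=4y^2\Sigma\,ds\wedge dv$. The computation leading to (3.16) gives

$$F=-\sqrt2\,\Big[d\big(({\rm Im}f)\,\ell\big)+y^2\big(Q+\bar Q-4\Sigma\,{\rm Im}B\big)\,ds\wedge dv\Big].$$

The system (4.3) says that $Q$ is holomorphic, that $\theta$ is harmonic, and that $\Sigma$ obeys the linear equation

$$\Sigma_{\zeta\bar\zeta}+2\,{\rm sech}^2\theta\,\big[\Sigma|\theta_\zeta|^2-{\rm Im}(Q\theta_{\bar\zeta})\big]=0 .$$

For $\Sigma=0$ there are two families. In the first, $Q=0$ and $\theta$ is any harmonic function. In the second, $Q$ is any holomorphic function and $\theta$ is affine in $X$. By [2], both belong to the Israel-Wilson-Perjés class. Appendix A of [10] retains only the solutions with constant nonzero $Q$, so the ungauged list is enlarged as well.
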